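\documentclass{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{openproblem}{Open Problem}

\newcommand{\done}{\hfill $\Box$ }
\newcommand{\F}{\mathbb{F}}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}

\title{A Parity Argument for Monomial Functions with\\ Maximal Number of Bent Components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2018, Pott {\em et al.} asked whether $x^{2^k+1}$ is, up to squaring, the only monomial function over $\F_{2^{2k}}$ with $2^{2k}-2^k$ bent components. In 2021, Hu, Wang, Xie and Luo gave a positive answer by means of Gauss sums and Stickelberger's theorem.

In this paper, we give a short elementary proof of their theorem. The main step is a parity count, which shows that a permutation $h$ of $\F_{2^k}$ fixing $0$ must be additive if $h(x^{2^k+1})$ is vectorial bent. The count uses only the orthogonality of additive characters and the fact that a sum of four signs is even.
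\end{abstract}

{\bf Key Words. }Bent component, Hadamard transform, monomial function, norm, vectorial bent function.

%===========================================================================
\section{Introduction}\label{sec_intro}

Bent functions are the Boolean functions in an even number of variables which lie farthest from the affine functions. They go back to Dillon and Rothaus \cite{Dillon74,Rothaus76}, and they are used in the design of ciphers, codes and sequences.

Let $n=2k$ with $k\geq1$, and let $Tr_1^m$ denote the trace from $\F_{2^m}$ to $\F_2$. A function $f$ from $\F_{2^n}$ to $\F_2$ has the Hadamard transform
$$\widehat{f}(\lambda)=\sum_{x\in\F_{2^n}}(-1)^{f(x)+Tr_1^n(\lambda x)},\qquad \lambda\in\F_{2^n},$$
and it is bent when every value of $\widehat{f}$ is $\pm2^k$. The components of a function $F$ from $\F_{2^n}$ to $\F_{2^m}$ are the functions $Tr_1^m(\alpha F(x))$ with $\alpha\in\F_{2^m}^{*}$. When all of them are bent, $F$ is called vectorial bent.

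In 1991, Nyberg proved that a vectorial bent function must have $m\leq k$ \cite{Nyberg91}. In 2018, Pott {\em et al.} showed that for $m=n$ at most $2^{2k}-2^k$ components are bent, and they asked which monomials reach this bound \cite{PPMB18}. In 2020, Zheng {\em et al.} proved that the exponent of such a monomial is divisible by $2^k+1$ \cite{ZPKLL20}. In 2021, Hu, Wang, Xie and Luo showed that the exponent is $2^i(2^k+1)$ \cite{HWXL21}. They first identify the set of non-bent components by a case analysis on the prime factors of $k$. They then expand $\widehat{f}$ in Gauss sums, apply Stickelberger's theorem as in the work of Langevin and Leander \cite{LL08}, and compare binary weights. We know of no other proof. In 2026, Xie, Ouyang and Zhang classified the binomials $x^a+x^b$ which reach the bound, again with Stickelberger's theorem, and they take the monomial case from Hu {\em et al.} \cite{XOZ26}.

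In this paper, we prove the theorem of Hu {\em et al.} for all $k$ without Gauss sums, algebraic number theory or binary weights. The proof has two parts.
\begin{enumerate}
  \item[1)] For a vectorial bent function $G$ from $\F_{2^n}$ to $\F_{2^k}$, a parity count shows that the sum of $x^{2^k+1}$ over the solutions of $G(x)=y$ is an affine function of $y$. If $G(x)=h(x^{2^k+1})$ for a permutation $h$, this sum is just $h^{-1}(y)$. Hence $h$ is affine.
  \item[2)] A monomial with $2^{2k}-2^k$ bent components is such a function $G$, with $h(z)=z^s$. Thus $h$ is both additive and multiplicative, so it is a field automorphism.
\end{enumerate}
The parity count is a form of the Poisson summation argument behind the classical bound on the degree of a bent function \cite{Rothaus76}. Canteaut and Videau used divisibility of the Hadamard transform in a related way, to bound the degree of a composition \cite{CV02}. What we add is the use of this kind of count to recover $h^{-1}$. The reductions in the second part are known \cite{Leander06,ZPKLL20,HWXL21}, and we include short proofs of them.

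Section \ref{sec_pre} fixes the notation, and Section \ref{sec_parity} contains the parity count. In Section \ref{sec_main}, we deduce the theorem and comment on the other result of \cite{HWXL21}. Section \ref{sec_con} is the conclusion.

%===========================================================================
\section{Preliminaries}\label{sec_pre}

\subsection{Trace, Norm and Additive Characters}

Throughout, $q=2^k$. The norm $x\mapsto x^{q+1}$ maps $\F_{q^2}$ onto $\F_q$. It takes the value $0$ once and every other value $q+1$ times. By transitivity of the trace,
\begin{equation}\label{eq_trace}
Tr_1^n(\alpha y)=Tr_1^k((\alpha+\alpha^q)y)\qquad\mbox{for }\alpha\in\F_{q^2},\ y\in\F_q.
\end{equation}
For $y\in\F_q$, put $\psi(y)=(-1)^{Tr_1^k(y)}$. The orthogonality relation says that $\sum_{a\in\F_q}\psi(ay)$ equals $q$ if $y=0$, and $0$ otherwise.

\subsection{Bent Components of Monomial Functions}

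An invertible $\F_2$-linear change of variable, such as $x\mapsto cx$ with $c\neq0$ or $x\mapsto x^2$, permutes the values of $\widehat{f}$. Therefore it preserves bentness. For a function $F$ from $\F_{q^2}$ to itself, let $\mathcal{S}_F$ be the set of all $\alpha\in\F_{q^2}$ for which $Tr_1^n(\alpha F(x))$ is not bent. Then $0\in\mathcal{S}_F$, and $F$ has $q^2-|\mathcal{S}_F|$ bent components. Multiplying $F$ by a nonzero constant, or squaring it, does not change this number. So the question of Pott {\em et al.} reads as follows.

\begin{openproblem}[\cite{PPMB18}]\label{open}
If $x^d$ has $q^2-q$ bent components over $\F_{q^2}$, must $d\equiv2^i(q+1)\pmod{q^2-1}$ for some $i$?
\end{openproblem}

%===========================================================================
\section{A Parity Property of Vectorial Bent Functions}\label{sec_parity}

\begin{lemma}\label{lem_parity}
Let $G$ be a vectorial bent function from $\F_{q^2}$ to $\F_q$, and let $\lambda,\mu\in\F_{q^2}$. For $y\in\F_q$, let $N(y)$ be the number of $x\in\F_{q^2}$ such that $G(x)=y$ and $Tr_1^n(\lambda x)=Tr_1^n(\mu x)=1$. Then
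$$N(0)+N(u)+N(v)+N(u+v)\mbox{ is even for all }u,v\in\F_q.$$
\end{lemma}
{\bf Proof. }For $a\in\F_q$, let $g_a(x)=Tr_1^k(aG(x))$, and put
\begin{eqnarray*}
T(a)&=&\sum_{x\in\F_{q^2}}\psi(aG(x))\left(1-(-1)^{Tr_1^n(\lambda x)}\right)\left(1-(-1)^{Tr_1^n(\mu x)}\right)\\
&=&\widehat{g_a}(0)-\widehat{g_a}(\lambda)-\widehat{g_a}(\mu)+\widehat{g_a}(\lambda+\mu).
\end{eqnarray*}
If $a\neq0$, each of the four terms is $\pm q$. If $a=0$, each is $0$ or $\pm q^2$. In both cases, $2q$ divides $T(a)$.

The first expression for $T(a)$ and orthogonality give $\sum_{a\in\F_q}T(a)\psi(ay)=4qN(y)$. Adding this for $y=0,u,v,u+v$, we get
$$N(0)+N(u)+N(v)+N(u+v)=\sum_{a\in\F_q}\frac{T(a)}{q}\cdot\frac{1+\psi(au)}{2}\cdot\frac{1+\psi(av)}{2}.$$
In every summand, the first factor is even and the other two are $0$ or $1$. \done

\begin{theorem}\label{thm_additive}
Let $h$ be a permutation of $\F_q$ with $h(0)=0$. If $G(x)=h(x^{q+1})$ is a vectorial bent function from $\F_{q^2}$ to $\F_q$, then $h$ is additive.
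\end{theorem}
{\bf Proof. }Let $\gamma_1,\ldots,\gamma_n$ be a basis of $\F_{q^2}$ over $\F_2$, with dual basis $\lambda_1,\ldots,\lambda_n$. Then $x=\sum_ix_i\gamma_i$ with $x_i=Tr_1^n(\lambda_ix)\in\F_2$, and so
$$x^{q+1}=\sum_{i,j}x_ix_j\gamma_i\gamma_j^q.$$
The equation $G(x)=y$ means $x^{q+1}=h^{-1}(y)$. It has $1$ or $q+1$ solutions, which is an odd number. Summing the norm over these solutions in characteristic $2$, we obtain
$$h^{-1}(y)=\sum_{x:\ G(x)=y}x^{q+1}=\sum_{i,j}N_{ij}(y)\gamma_i\gamma_j^q,$$
where $N_{ij}(y)$ is the number of solutions with $x_i=x_j=1$. By Lemma \ref{lem_parity} with $(\lambda,\mu)=(\lambda_i,\lambda_j)$, it follows that
$$h^{-1}(0)+h^{-1}(u)+h^{-1}(v)+h^{-1}(u+v)=0$$
for all $u,v\in\F_q$. Since $h^{-1}(0)=0$, the map $h^{-1}$ is additive, and so is $h$. \done

%===========================================================================
\section{The Problem of Pott {\em et al.}}\label{sec_main}

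Let $F(x)=x^d$ over $\F_{q^2}$, where $d$ is a positive integer. The first lemma is due to Zheng {\em et al.} \cite{ZPKLL20}.

\begin{lemma}\label{lem_divisor}
If $|\mathcal{S}_F|=q$, then $q+1$ divides $d$.
\end{lemma}
{\bf Proof. }Let $H=\{c^d\ |\ c\in\F_{q^2}^{*}\}$. The substitution $x\mapsto cx$ turns $Tr_1^n(\alpha x^d)$ into $Tr_1^n(\alpha c^dx^d)$. Hence $\mathcal{S}_F\setminus\{0\}$ is a union of cosets of the group $H$, and $|H|$ divides $q-1$. Thus $c^{d(q-1)}=1$ for all $c\in\F_{q^2}^{*}$, that is, $q^2-1$ divides $d(q-1)$. \done

\medskip
For such exponents, a single bent component is enough, as in \cite[Theorem 4]{HWXL21}. The congruence for $\widehat{f}(0)$ in the next proof is an observation of Leander \cite{Leander06}.

\begin{theorem}\label{thm_one}
Let $d=(q+1)s$. If $f(x)=Tr_1^n(\alpha x^d)$ is bent for some $\alpha\in\F_{q^2}$, then $s\equiv2^i\pmod{q-1}$ for some $0\leq i<k$.
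\end{theorem}
{\bf Proof. }Let $e=\gcd(d,q^2-1)=(q+1)\gcd(s,q-1)$. We have $f(0)=0$, and $f$ is constant on each coset of the subgroup of order $e$ in $\F_{q^2}^{*}$. Therefore $\pm q=\widehat{f}(0)\equiv1\pmod e$. This forces $e\leq q+1$, so $\gcd(s,q-1)=1$. Hence $h(z)=z^s$ permutes $\F_q$, and $G(x)=x^d=h(x^{q+1})$ maps $\F_{q^2}^{*}$ onto $\F_q^{*}$.

By (\ref{eq_trace}), $f(x)=Tr_1^k(bG(x))$ with $b=\alpha+\alpha^q$, and $b\neq0$ because $f$ is bent. Any $a\in\F_q^{*}$ can be written as $bc^d$ with $c\in\F_{q^2}^{*}$, and then $Tr_1^k(aG(x))=f(cx)$ is bent. So $G$ is vectorial bent.

By Theorem \ref{thm_additive}, $h$ is additive. It is also multiplicative, so it is an automorphism of $\F_q$. Thus $z^s=z^{2^i}$ on $\F_q$ for some $0\leq i<k$. \done

\begin{theorem}\label{thm_main}
The function $x^d$ over $\F_{2^{2k}}$ has $2^{2k}-2^k$ bent components if and only if $d\equiv2^i(2^k+1)\pmod{2^{2k}-1}$ for some $0\leq i<k$.
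\end{theorem}
{\bf Proof. }Suppose that $x^d$ has $q^2-q$ bent components. Then $d=(q+1)s$ by Lemma \ref{lem_divisor}, and $s\equiv2^i\pmod{q-1}$ by Theorem \ref{thm_one}. This is the stated congruence.

The converse is classical. After the substitution $x\mapsto x^{2^{n-i}}$, we may take $d=q+1$. By (\ref{eq_trace}), $f(x)=Tr_1^n(\alpha x^{q+1})$ equals $Tr_1^k(bx^{q+1})$ with $b=\alpha+\alpha^q$. If $\alpha\in\F_q$, then $f=0$. Otherwise $b\neq0$, and $f(x+c)+f(x)=f(c)+Tr_1^n(bc^qx)$ gives
$$\widehat{f}(\lambda)^2=\sum_{c\in\F_{q^2}}(-1)^{f(c)+Tr_1^n(\lambda c)}\sum_{x\in\F_{q^2}}(-1)^{Tr_1^n(bc^qx)}=q^2.$$
Hence $\mathcal{S}_F=\F_q$. \done

\medskip
This settles Open Problem \ref{open}. The two remarks below are not part of the proof.

\begin{remark}
In 2006, Ness and Helleseth asked when the cross-correlation of two binary $m$-sequences of periods $2^{2k}-1$ and $2^k-1$ is two-valued \cite{NH06}. Hu {\em et al.} obtain the answer from Theorem \ref{thm_main} through an equivalence of Zheng {\em et al.} \cite{ZPKLL20}. That deduction applies unchanged.
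\end{remark}

\begin{remark}
The other result announced in \cite{HWXL21} concerns a condition of Langevin and Leander \cite{LL08}. Let $\wt(j)$ be the binary weight of the least nonnegative residue of $j$ modulo $2^n-1$, and let $V_d(j)=\wt(j)+\wt(-jd)$ for $0<j<2^n-1$. Theorem 2 of the arXiv text \cite{HWXL21} states that if some $Tr_1^n(\alpha x^d)$ is bent and $\min V_d=k$, then $jd\equiv0\pmod{2^n-1}$ whenever $V_d(j)=k$. We neither use nor reprove this statement, because it fails in this generality.

Take $n=12$ and $d=81=(2^3+1)^2$, a bent exponent by \cite{Leander06}. If $jd\equiv0\pmod{4095}$, then $j=65\cdot7m$ with $1\leq m\leq8$, and $V_d(j)=6$. Otherwise, put $w=\wt(j)$ and $w'=\wt(-jd)$. Then $12-w'=\wt(jd)\leq3w$, and $w'\geq2$ because $3$ divides both $d$ and $4095$. So $w+w'\leq5$ would give $w\leq3$ and $12\leq3w+w'\leq11$. Hence $\min V_d=6=k$. However, $j=549=2^9+2^5+2^2+1$ satisfies $-jd\equiv576=2^9+2^6\pmod{4095}$, so $V_d(j)=6$ and $jd\not\equiv0$. The argument in \cite{HWXL21} does not account for cancellation between terms with the same value of $jd$.
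\end{remark}

%===========================================================================
\section{Conclusion}\label{sec_con}

We have given a self-contained proof that $x^{2^k+1}$ and its repeated squares are the only power functions over $\F_{2^{2k}}$ with $2^{2k}-2^k$ bent components. One parity count takes the place of Stickelberger's theorem, and one coset count takes the place of the case analysis on $k$. The parity count does not use the monomial shape of the function, so it also shows that no non-additive permutation of $\F_{2^k}$ fixing $0$ gives a vectorial bent function when composed with the norm.

%===========================================================================
\end{document}
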